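\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}

\title[Motivic Poincar\'e series of quotients]{Rationality of the motivic Poincar\'e series of formal schemes and of their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

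\begin{document}

\begin{abstract}
Let $R$ be a complete discrete valuation ring of characteristic $0$, with perfect residue field of any characteristic, and let $\cX$ be a formal $R$-scheme. We prove that the motivic Poincar\'e series of $\cX$ is rational over the Grothendieck semiring, with no class inverted. The same holds when congruence modulo powers of the maximal ideal is replaced by any subanalytic family of equivalence relations of finite level. The proof uses analytic cell decomposition and a selection of representatives, and it involves no measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{DL}, Denef and Loeser proved that the generating series of the truncated arc spaces of a variety in characteristic $0$ becomes rational once the class $\bL$ of the affine line is inverted. Sebag \cite[\S4.3]{Se2} extended this to varieties over $k[[t]]$, with $k$ of characteristic $0$. For a semi-algebraic subset $A$ of the Greenberg scheme, he showed that
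$$P_A(T)=\sum_{n\geq0}[\pi_n(A)]T^n$$
is rational over $K_0(\mathrm{Var}_k)[\bL^{-1}]$, with denominators $1-\bL^aT^b$ and $\bL^i-1$. He derived this from a theorem on integrals over stable families, and he pointed to formal schemes as the natural setting for both results.

\subsection{}
Here the base is any complete discrete valuation ring $R$ of characteristic $0$ with perfect residue field $k$; mixed characteristic is allowed. The set $\pi_n(A)$ is the quotient of $A$ by a congruence. Our main result, Theorem \ref{main}, treats an arbitrary subanalytic family of equivalence relations $E_n$ on subsets $A_n$ of the Greenberg scheme of a formal $R$-scheme, provided that each $E_n$ is coarser than some congruence. The quotients $A_n/E_n$ are then constructible sets over $k$. We find finitely many $k$-varieties $Z_j$ such that every quotient is cut into pieces $Z_j\times\bA^w$, in a pattern which depends linearly on $n$. This gives
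\begin{equation}\label{shape}
\sum_{n\in\N^r}[A_n/E_n]\,T^n=\sum_{j=1}^J\frac{[Z_j]\,T^{c_j}}{\prod_{i=1}^{q_j}(1-\bL^{a_{ji}}T^{b_{ji}})},
\end{equation}
with $a_{ji}\in\N$, $c_j\in\N^r$ and $b_{ji}\in\N^r\setminus\{0\}$. The identity holds in the Grothendieck \emph{semiring}, the fractions standing for geometric series. Every series of this shape occurs.

In particular, Sebag's theorem on $P_A$ holds for formal schemes and in mixed characteristic, without inverting $\bL$ or $\bL^i-1$ (Corollary \ref{poincare}). His theorem on stable families extends to the same setting, again without the denominators $\bL^i-1$ (Theorem \ref{stable}). The result also applies to spaces of orbits, for example to the conjugacy classes of a group scheme over the rings $R/\varpi^n$, where $\varpi$ is a uniformizer.

\subsection{}
The closest earlier results are of two kinds. Motivic integration was extended to analytic functions by Cluckers, Lipshitz and Robinson \cite{CLR}, and to mixed characteristic by Cluckers and Loeser \cite{CL}. These theories give rationality for integrals, in rings where $\bL$ and the $\bL^i-1$ are invertible. On the other hand, Hrushovski, Martin and Rideau \cite{HMR} proved rationality for the \emph{numbers} of classes of definable equivalence relations over $p$-adic fields. Cluckers treated the subanalytic case in an appendix to their paper, and Nguyen \cite{Ng} made it uniform in large residue characteristic.

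To our knowledge, the classes $[A_n/E_n]$ had not been treated, even after localization. They cannot be found by dividing one volume by another. For instance, a complex elliptic curve minus its $2$-torsion has free involutions with quotients of genus $0$ and of genus $1$. Even for $\pi_n(A)$, passing through a volume forces one to invert $\bL$.

\subsection{}
We therefore construct bijections. The main step is the fibration lemma \ref{ball}. Given a map from a quotient to a set of balls, it allows us to use a point of the ball as a new parameter. Such a point cannot be chosen definably, but it can be chosen constructibly, in such a way that all the invariants we need remain definable. By repeating this step we obtain parameters which determine points of the equivalence class itself, and then the quotient is a point.

Describing a class by canonical balls, and a finite set of balls by a lattice of polynomials, are ideas from the elimination of imaginaries of Haskell, Hrushovski and Macpherson \cite{HHM}. Balls of maximal size also appear in Cluckers' appendix to \cite{HMR}. We use no elimination of imaginaries in the valued field, which is known to fail in analytic languages \cite{HHM2}. Sections 2 and 3 contain the preliminaries, Section 4 the main theorem, and Section 5 its consequences for integrals and Zeta functions.

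\subsection{}
Two limits should be stated. When $k$ has characteristic $p>0$, quotients are defined only up to universal homeomorphism, and we take classes of varieties in that sense. And we prove nothing when $R$ itself has characteristic $p$. There the set of $p$-th powers already violates Theorem \ref{prep}, on which the proof depends.

\section{Greenberg schemes and constructible sets}

Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $K$ of characteristic $0$, and perfect residue field $k$.

\subsection{The digits}
Let $\ell\supset k$ be a perfect field. If $k$ has characteristic $0$, we identify $R$ with $k[[\varpi]]$ and put $R_\ell=\ell[[\varpi]]$. Otherwise we put $R_\ell=R\otimes_{W(k)}W(\ell)$. Let $K_\ell$ be the fraction field of $R_\ell$, and let $[a]$ be the constant, or Teichm\"uller, lift of $a\in\ell$. Every $z\in K_\ell$ has a unique expansion $\sum_i[d_i(z)]\varpi^i$, and the $d_i(z)\in\ell$ are its \emph{digits}. The digits of index $<i$ determine $z$ modulo $\varpi^i$, and conversely. Moreover,
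\begin{equation}\label{digit}
d_i(z+z')=d_i(z)+d_i(z')\qquad\text{if }\ord z'\geq i.
\end{equation}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$, and put $\bR=R_\Omega$ and $\bK=K_\Omega$. The digits identify $\bR/\varpi^r\bR$ with $\Omega^r$. A \emph{ball of depth $r\in\N$} is a coset of $\varpi^r\bR$ in $\bR$.

A subfield $\ell\subset\Omega$ is \emph{small} if it is the perfect closure of a finitely generated extension of $k$. For a tuple $\xi$ in $\Omega$, we write $\ell(\xi)$ for the small field generated by $\ell$ and $\xi$. The group $\mathrm{Aut}(\Omega/\ell)$ acts on $\bK$ through the digits, by isometric $K$-automorphisms, and its fixed field is $K_\ell$.

\subsection{The Grothendieck semirings}
An \emph{$\ell$-constructible set} is a finite disjoint union of Boolean combinations of algebraic subsets of spaces $\Omega^a$, all defined over $\ell$. A map is $\ell$-constructible if its graph is. We write $U\simeq_\ell V$ if there is an $\ell$-constructible bijection $U\to V$. Since algebraically closed fields eliminate imaginaries, the quotient of an $\ell$-constructible set by an $\ell$-constructible equivalence relation is an $\ell$-constructible set, uniquely up to a unique isomorphism.

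For a $k$-variety $Y$, let $K_0^+(Y)$ be the semiring of isomorphism classes of $k$-constructible sets over $Y(\Omega)$. We write $K_0^+(k)$ when $Y$ is a point. The associated ring $K_0(k)$ is $K_0(\mathrm{Var}_k)$ in characteristic $0$. In characteristic $p$ it is the quotient of that ring in which universal homeomorphisms preserve classes \cite{NS}. We put $\bL=[\bA^1]$ and $\mathcal M=K_0(k)[\bL^{-1}]$.

\begin{lem}\label{spread}
Let $\ell$ be small, and let $U\to Y$ and $V\to Y$ be $\ell$-constructible maps. If $U_y\simeq_{\ell(y)}V_y$ for every $y\in Y$, then $U\simeq_\ell V$ over $Y$.
\end{lem}

\begin{proof}
Every element of $\ell(y)$ is definable from $y$ and $\ell$ in the field $\Omega$. Hence the bijection $U_y\to V_y$ is the fibre at $y$ of an $\ell$-constructible subset of $U\times_YV$. This subset is the graph of a bijection over an $\ell$-constructible subset of $Y$ containing $y$. The subsets of $Y$ so obtained cover all its scheme-theoretic points, because $\Omega$ has infinite transcendence degree over $\ell$. By compactness of the constructible topology finitely many of them suffice, and we may shrink them to make them disjoint.
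\end{proof}

\subsection{The formal schemes}\label{formal}
A formal scheme $\cX$ is always separated and topologically of finite type over $R$. Its special fibre is denoted by $\mathsf X$. We identify its Greenberg schemes \cite{Se1,LS} with their sets of $\Omega$-points, so that
$$\Gr(\cX)=\cX(\bR),\qquad\Gr_n(\cX)=\cX(\bR/\varpi^{n+1}\bR).$$
The truncation map is $\pi_n:\Gr(\cX)\to\Gr_n(\cX)$.

Cover $\cX$ by affine open subschemes $\mathcal U_1,\ldots,\mathcal U_h$, each closed in $\operatorname{Spf}R\{x_1,\ldots,x_{N_0}\}$. Send $x\in\Gr(\cX)$ to the pair formed by the $i$-th basis vector of $\bR^h$ and the coordinates of $x$ in $\mathcal U_i$, where $i$ is the least index with $\pi_0(x)\in\mathcal U_i$. This embeds $\Gr(\cX)$ in $\bR^N$, with $N=h+N_0$. Under this embedding $\pi_n$ becomes reduction modulo $\varpi^{n+1}$, up to a $k$-constructible bijection between the images.

\section{Subanalytic families and sets}

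\subsection{The subanalytic conditions}
Consider the structure with sorts $\bK$, $\Omega$ and $\Z$, equipped with:
\begin{enumerate}
\item[(i)] the field operations of $\bK$, and the functions given by the restricted power series in $R\{x_1,\ldots,x_N\}$ for all $N\geq0$, extended by $0$ outside $\bR^N$;
\item[(ii)] the field operations of $\Omega$ with constants from $k$, and Presburger arithmetic on $\Z$;
\item[(iii)] the valuation, and the maps $\ac_m:\bK\to\Omega^m$ giving the first $m$ digits of $z\varpi^{-\ord z}$, with $\ac_m(0)=0$.
\end{enumerate}
A set, a map or a family is \emph{subanalytic}, or simply \emph{definable}, if it is first-order definable in this structure with no further parameters. The image of $\Gr(\cX)$ in $\bR^N$ is definable. Morphisms of formal schemes are given locally by restricted power series, so the resulting notion of subanalytic subset of $\Gr(\cX)$ does not depend on the charts. It includes the semi-algebraic sets of \cite{Se2} and is stable under images.

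Although the index $i$ varies, the map $(z,i)\mapsto d_i(z)$ is definable on any set where $i-\ord z$ is bounded above. We shall use this constantly.

An \emph{auxiliary space} is a product $\Lambda=\Omega^a\times\Z^b$. Throughout, $S$ denotes a definable subset of a product of sorts, and $S(\ell)$ is the set of its points with coordinates in $K_\ell$, $\ell$ and $\Z$.

We use two published theorems. The first is the elimination of valued field quantifiers. The second is analytic cell decomposition, together with the fact that a definable map from an auxiliary space to $\bK$ has finite image, uniformly in parameters. See \cite[Theorems 4.2 and 7.4]{CLR} and \cite{CLi}. Our language is covered by \cite[\S3.1, examples 2 and 4]{CL}, and the formulation with finite sets is that of \cite[\S2]{CHRV}.

\begin{thm}\label{qe}
Every definable subset of $\bK^N\times\Omega^a\times\Z^b$ is a finite union of sets
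$$\{(x,\xi,\gamma)\mid(\xi,\ac_mf(x))\in Z,\ (\gamma,\ord f(x))\in P\}.$$
Here $f:\bK^N\to\bK^c$ is definable, $Z$ is $k$-constructible, $P$ is a Presburger set, and in this formula $\ord0$ is read as $0$.
\end{thm}

\begin{thm}\label{prep}
Let $W\subset S\times\bK\times\Lambda$ be definable. There are integers $m,M\geq1$ and a definable family of sets $C_s\subset\bK$, with $1\leq\#C_s\leq M$, which have the following property. Put $\rho_s(x)=\max_{c\in C_s}\ord(x-c)\in\Z\cup\{\infty\}$. Then
$$W_{s,x}=W_{s,x'}\qquad\text{whenever }\ord(x-x')\geq\rho_s(x)+m.$$
\end{thm}

\subsection{The subsets of auxiliary spaces}
A subset of $\Omega^a\times\Z^b$ is \emph{bounded} if its projection to $\Z^b$ is finite.

\begin{lem}\label{auxsets}
Let $W\subset S\times\Lambda$ be definable, let $\ell$ be small, and let $s\in S(\ell)$.
\begin{enumerate}
\item The set $W_s$ is a finite disjoint union of products $Z\times P$, with $Z$ $\ell$-constructible and $P$ a Presburger set. In particular, if $W_s$ is bounded, it is $\ell$-constructible.
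\item Let $\Lambda=\Lambda_1\times\Lambda_2$. If the image of $W_s$ in $\Lambda_1$ and all the fibres of $W_s\to\Lambda_1$ are bounded, then $W_s$ is bounded.
\item If $\Lambda=\Omega$, there is an integer $H$ such that every fibre of $W\to S$ has at most $H$ elements or omits at most $H$ elements of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\mathrm{Aut}(\Omega/\ell)$ acts on our structure and fixes $s$. So the elements $\ac_mf(s)$ arising in Theorem \ref{qe} have coordinates in $\ell$, which gives (1). For (2), consider a nonempty product $Z\times P$ from (1). The projection of $P$ to the integer coordinates of $\Lambda_1$ has finite image and finite fibres, so $P$ is finite. For (3), each fibre of $W$ is a union of fibres taken from finitely many fixed constructible families of subsets of $\Omega$, at most one from each.
\end{proof}

The subsets of $\Omega^a\times\Z^b$ with at most $M$ elements can be \emph{coded} definably by points of another auxiliary space. One lists their projections to $\Z^b$ in lexicographic order, and codes each fibre $F\subset\Omega^a$ by the coefficients of $\prod_{\xi\in F}(Y_0-\sum_i\xi_iY_i)$.

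\subsection{The finite sets}
The first assertion below is standard (cf.\ \cite[\S2]{CHRV}). The second provides a substitute for averages when the residue characteristic divides $\#C_s$.

\begin{lem}\label{finite}
Let $(C_s)_{s\in S}$ be a definable family of subsets of $\bK$ with $1\leq\#C_s\leq M$.
\begin{enumerate}
\item There is a definable family of injections $\iota_s$ from $C_s$ to an auxiliary space.
\item There is a definable family of maps $\alpha_s:C_s\to\Omega$ such that $\sum_{c\in C_s}\alpha_s(c)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $M$. Suppose $\#C_s\geq2$. Let $\bar c$ be the mean of $C_s$, and put $h=\ord(M!)+1$. The map $c\mapsto(\ord(c-\bar c),\ac_h(c-\bar c))$, with $\ord0$ again read as $0$, is not constant. Indeed, otherwise the elements $c-\bar c$ would all be nonzero, of the same order $g$, and for $c_1\in C_s$ we would have
$$0=\sum_c(c-\bar c)\equiv\#C_s\cdot(c_1-\bar c)\pmod{\varpi^{g+h}},$$
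which is false. We apply the induction hypothesis to the family of the nonempty fibres of this map.

(2) Write $\iota_s(c)=(\xi(c),\gamma(c))$. Let $C'$ be the subset of $C_s$ on which $\gamma$ is lexicographically least. Then $\xi$ is injective on $C'$, so some polynomial of degree $<M$ equals $1$ at one point of $\xi(C')$ and $0$ at the others. Hence some monomial $\mu$ of degree $<M$ satisfies $\sigma:=\sum_{c\in C'}\mu(\xi(c))\neq0$. Take the first such monomial in a fixed order. Put $\alpha_s(c)=\mu(\xi(c))/\sigma$ on $C'$, and $\alpha_s(c)=0$ elsewhere.
\end{proof}

\section{Rationality of the motivic Poincar\'e series}

\subsection{The families of quotients}

\begin{defi}
A \emph{family of quotients} $Q$ over $S$ is given by a definable set $A\subset S\times\bR^N$, a definable family of equivalence relations $E_s$ on the sets $A_s$, and a definable map $\nu:S\to\N$, such that every class of $E_s$ is a union of cosets of $\varpi^{\nu(s)}\bR^N$. We put $Q_s=A_s/E_s$.
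\end{defi}

We regard an element $e\in Q_s$ as a subset of $\bR^N$. An object attached to each pair $(s,e)$ is called definable if it depends definably on $(s,y)\in A$, where $y\in e$. We often omit $s$ from the notation of such objects.

Let $s\in S(\ell)$, with $\ell$ small. By Lemma \ref{auxsets}, the reductions of $A_s$ and $E_s$ modulo $\varpi^{\nu(s)}$ are $\ell$-constructible, so $Q_s$ is an $\ell$-constructible set. By the same lemma, a definable map from $Q_s$ to $\bR/\varpi^r\bR=\Omega^r$ is $\ell$-constructible, and a definable map from $Q_s$ to an auxiliary space has bounded image and is $\ell$-constructible.

For a set $D\subset\Lambda\times\N$ we put
$$\langle D\rangle=\bigsqcup_{(\delta,w)\in D}\Omega^w.$$
If $D$ is bounded and $\ell$-constructible, then $\langle D\rangle$ is $\ell$-constructible.

\begin{defi}
A \emph{model} of $Q$ is a definable set $D\subset S\times\Lambda\times\N$ such that, for every small $\ell$ and every $s\in S(\ell)$, the set $D_s$ is bounded and $Q_s\simeq_\ell\langle D_s\rangle$.
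\end{defi}

The bijections are not required to depend definably on $s$. Our aim is to show that every family of quotients has a model.

\subsection{A fibration lemma for families of quotients}

\begin{lem}\label{aux}
Let $\beta_s:Q_s\to\Lambda_1$ be a definable family of maps to an auxiliary space. Let $Q'$ be the family over $S\times\Lambda_1$ given by $Q'_{s,\eta}=\beta_s^{-1}(\eta)$. If $Q'$ has a model, then so does $Q$.
\end{lem}

\begin{proof}
Let $D\subset S\times\Lambda_1\times\Lambda\times\N$ be a model of $Q'$. We claim that $D$, regarded as a family over $S$, is a model of $Q$. Let $s\in S(\ell)$. For every $\eta=(\xi,\gamma)$, the set $D_{s,\eta}$ is bounded and $\beta_s^{-1}(\eta)\simeq_{\ell(\xi)}\langle D_{s,\eta}\rangle$. In particular, $D_{s,\eta}$ is empty outside the bounded set $\beta_s(Q_s)$. So $D_s$ is bounded by Lemma \ref{auxsets}, and Lemma \ref{spread} gives $Q_s\simeq_\ell\langle D_s\rangle$.
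\end{proof}

\begin{prop}\label{ball}
Suppose that a ball $\beta(e)\subset\bR$ is attached definably to each $e\in Q_s$, and that its depth $r(s)$ is a definable function of $s$ alone. Let $Q'$ be the family over $S\times\bR$ given by
$$Q'_{s,x}=\{e\in Q_s\mid x\in\beta(e)\}.$$
If $Q'$ has a model, then so does $Q$.
\end{prop}

\begin{proof}
Let $D'$ be a model of $Q'$. The set $Q'_{s,x}$ depends only on $x$ modulo $\varpi^{r(s)}$, but this need not be true of $D'_{s,x}$. Apply Theorem \ref{prep} to $D'$, obtaining $m$, $M$ and $C_s$. Increasing $M$, we may assume that $0\in C_s$, so that $\rho_s\geq0$ on $\bR$. Let $\iota_s$ be as in Lemma \ref{finite}. The constructions below are definable uniformly in $s$, and we drop $s$ from $r$, $C$, $\rho$ and $\iota$.

\smallskip
$\blacktriangleright$ \emph{The blocks.} For $x\in\bR$ put
$$u(x)=\min(\rho(x)+m,\,r),\qquad I(x)=\{c\in C\mid\ord(x-c)\geq u(x)-m\}.$$
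The set $I(x)$ is nonempty. Call $x+\varpi^{u(x)}\bR$ the \emph{block} of $x$, and let $x'$ be a point of it. If $\rho(x)<u(x)$, then $\rho(x')=\rho(x)$. Otherwise $u(x)=r$ and $\rho(x')\geq r$. In both cases $u(x')=u(x)$, and therefore $I(x')=I(x)$. Thus the blocks form a partition of $\bR$, and we may write $u(B)$ and $I(B)$ for a block $B$.

Let $\tau(x)$ be a code, in an auxiliary space, for the integer $u=u(x)$ and the finite set
$$\bigl\{\bigl(\iota(c),\,d_{u-m}(x-c),\ldots,d_{u-1}(x-c)\bigr)\bigm|c\in I(x)\bigr\}.$$
The map $\tau$ is definable and constant on each block. If $\tau(x)=\tau(x')$, there is $c\in C$ such that $x-c$ and $x'-c$ have the same digits of index $<u$, so $x$ and $x'$ lie in the same block. Hence the nonempty fibres of $\tau$ are exactly the blocks.

\smallskip
$\blacktriangleright$ \emph{A definable ball $B^\circ\subset B$ on which $x\mapsto D'_{s,x}$ is constant.} If $\rho(x)+m\leq r$ for some $x\in B$, we take $B^\circ=B$, as Theorem \ref{prep} allows.

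Otherwise $B$ has depth $r$. Put $h=M+m$. Apply Lemma \ref{finite} to the sets $I(B)$, indexed by $(s,\tau(B))$, to obtain weights $\alpha:I(B)\to\Omega$ with sum $1$. Consider the following equations on $x_0\in B$:
$$\sum_{c\in I(B)}\alpha(c)\,d_i(x_0-c)=0\qquad(r\leq i<r+h).$$
They are definable, because $\ord(x_0-c)\geq r-m$. By \eqref{digit}, adding to $x_0$ an element $z$ of order $\geq i$ does not affect the equations of index $<i$, and adds $d_i(z)$ to the left side of the equation of index $i$. So the solutions form exactly one ball of depth $r+h$.

The $M+1$ balls
$$x_0+\varpi^{r+j}+\varpi^{r+M+1}\bR\qquad(0\leq j\leq M)$$
are pairwise disjoint, and they do not depend on the choice of the solution $x_0$. Let $j$ be the least index for which the ball does not meet $C$, and put
$$B^\circ=x_0+\varpi^{r+j}+\varpi^{r+h}\bR.$$
This ball is definable, since $\varpi^{r+j}$ may be replaced by any $z$ with $\ord z=r+j$ and $\ac_h(z)=\ac_h(1)$. On $B^\circ$ we have $\rho\leq r+M$, that is, $\rho+m\leq r+h$. Hence $D'_{s,x}$ is constant on $B^\circ$.

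\smallskip
$\blacktriangleright$ \emph{The model.} Let $D'(B)$ be the common value of $D'_{s,x}$ for $x\in B^\circ$, and put
$$D_s=\bigl\{\bigl(\tau(B),\,\delta,\,w+r-u(B)\bigr)\bigm|B\text{ a block},\ (\delta,w)\in D'(B)\bigr\}.$$
This is a definable family. Let $\ell$ be small and $s\in S(\ell)$. Let $y\in\Omega^r$, regarded as a ball of depth $r$, and let $B_y$ be the block containing it.

We claim that $y\cap B_y^\circ$ contains a point $x\in R_{\ell(y)}$. This intersection equals $y$ in the first case above and $B_y^\circ$ in the second. So it is a ball, definable from $s$ and $y$. It is therefore fixed by $\mathrm{Aut}(\Omega/\ell(y))$, and the finitely many digits which describe it lie in $\ell(y)$. Completing these digits by zeros gives $x$.

Since $D'$ is a model of $Q'$, the set $D'(B_y)=D'_{s,x}$ is bounded, and
$$\beta^{-1}(y)=Q'_{s,x}\simeq_{\ell(y)}\langle D'(B_y)\rangle.$$
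By Lemma \ref{auxsets}, the set of all $(y,\tau(B_y),\delta,w)$ with $(\delta,w)\in D'(B_y)$ is bounded and $\ell$-constructible. In particular $D_s$ is bounded. Lemma \ref{spread}, applied over $\Omega^r$, now gives
$$Q_s\simeq_\ell\bigsqcup_{y\in\Omega^r}\langle D'(B_y)\rangle.$$
The balls $y$ contained in a block $B$ are parametrized by their last $r-u(B)$ digits, which are arbitrary. Replacing $y$ by $\tau(B_y)$ together with these digits is thus an $\ell$-constructible bijection from the right side onto $\langle D_s\rangle$.
\end{proof}

\subsection{The selection of representatives}
To \emph{refine} a family of quotients is to apply the following operations finitely many times:
\begin{enumerate}
\item[(i)] pass from $Q$ to $Q'$ as in Lemma \ref{aux} or Proposition \ref{ball};
\item[(ii)] cut $S$ into finitely many definable parts and treat each one separately, discarding the part where $Q_s$ is empty.
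\end{enumerate}
If the refined families have models, then so does $Q$. Each fibre of a refined family is a subset of a fibre of $Q$, so objects attached definably to the classes remain so. We keep the letters $Q$ and $S$ after refining.

Suppose that a ball $\beta(e)$ is attached definably to each class. We can apply Lemma \ref{aux} to its depth, and then Proposition \ref{ball}. After this refinement there is a definable map $x:S\to\bR$ such that $x(s)\in\beta(e)$ for \emph{every} $e\in Q_s$. The next lemmas extend this from balls to other sets. A \emph{finite family} means a definable family of nonempty finite sets of bounded cardinality.

\begin{lem}\label{coset}
Let $U(e)\subset\bR^j$ be a coset of an open $\bR$-submodule, depending definably on $(s,e)$. After refinement, there is a definable map $x:S\to\bR^j$ with $x(s)\in U(e)$ for all $e\in Q_s$.
\end{lem}

\begin{proof}
The first projection of $U(e)$ is a ball. After refinement it contains a definable point $x_1(s)$. The fibre of $U(e)$ over $x_1(s)$ is a coset of an open submodule of $\bR^{j-1}$, and we conclude by induction on $j$.
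\end{proof}

\begin{lem}\label{balls}
Let $\mathcal B(e)$ be a nonempty set of at most $M$ balls of equal depth, depending definably on $(s,e)$. After refinement, there is a finite family $F_s\subset\bR$ such that, for all $e\in Q_s$, the set $F_s$ consists of one point from each ball of $\mathcal B(e)$.
\end{lem}

\begin{proof}
By refining we may assume that the number $j$ of balls is constant. Let $U(e)\subset\bR^j$ be the set of monic polynomials of degree $j$ having a root in each ball of $\mathcal B(e)$. It suffices to show that $U(e)$ is a coset of an open submodule. Indeed, we can then apply Lemma \ref{coset} and take for $F_s$ the set of roots of $x(s)$.

Write the balls as $x_i+\varpi^r\bR$, so that $\ord(x_i-x_h)<r$ for $i\neq h$. Put $P_0=\prod_i(X-x_i)$ and $P_i=P_0/(X-x_i)$. A monic polynomial $P$ of degree $j$ is uniquely of the form $P_0+\sum_iv_iP_i$, with $v_i=P(x_i)/P_i(x_i)$. We show that $P\in U(e)$ if and only if all the $v_i$ lie in $\varpi^r\bR$.

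If $P$ has roots $y_i\in x_i+\varpi^r\bR$, then $\ord(x_i-y_h)=\ord(x_i-x_h)$ for $h\neq i$. Hence $\ord v_i=\ord(x_i-y_i)\geq r$. Conversely, suppose that all the $v_i$ lie in $\varpi^r\bR$. Then $\varpi^r/(x_i-x_h)$ and $v_h/(x_i-x_h)$ lie in $\varpi\bR$ for $h\neq i$, so
$$\frac{P(x_i+\varpi^rY)}{\varpi^rP_i(x_i)}\equiv Y+\varpi^{-r}v_i\pmod{\varpi\bR[Y]}.$$
Hensel's lemma gives a root of $P$ in $x_i+\varpi^r\bR$.
\end{proof}

\begin{lem}\label{open}
Let $U(e)\subset\bR$ be a set which contains a ball and depends definably on $(s,e)$. After refinement, there is a finite family $F_s$ with $F_s\subset U(e)$ for all $e\in Q_s$.
\end{lem}

\begin{proof}
Let $r=r(e)$ be the least depth of a ball contained in $U(e)$. Call a ball \emph{large} if it has depth $r$ and is contained in $U(e)$. There may be infinitely many large balls, and we shall select finitely many.

Apply Theorem \ref{prep} to the family $U(e)$, indexed by the points $(s,y)\in A$, and let $m$, $M$, $C$ and $\rho$ be the resulting data. Let $\mathcal B^+(e)$ be the set of balls of depth $\max(r-m,0)$ which contain a large ball. It depends on $e$ and not on $y$. It has at most $M$ elements. This is clear if $r\leq m$. If $r>m$ and $x$ lies in a large ball, then $\rho(x)+m\geq r$, since otherwise $x+\varpi^{r-1}\bR$ would be contained in $U(e)$. So every ball of $\mathcal B^+(e)$ meets $C$.

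By Lemma \ref{balls}, after refinement there is a finite family $F^+_s$ consisting of one point from each ball of $\mathcal B^+(e)$. For $c\in F_s^+$, the map
$$x\longmapsto\bigl(d_{r-m}(x-c),\ldots,d_{r-1}(x-c)\bigr)$$
identifies the large balls lying in the same member of $\mathcal B^+(e)$ as $c$ with a nonempty set $W=W(e,c)\subset\Omega^m$. This set depends definably on $(s,e,c)$.

For $w\in W$ and $1\leq i\leq m$, let $W_i(w)$ be the set of $i$-th coordinates of those points of $W$ whose first $i-1$ coordinates agree with those of $w$. By Lemma \ref{auxsets} there is an integer $H$ such that each $W_i(w)$ has at most $H$ elements or omits at most $H$ elements. Fix a finite definable set $\Xi\subset\Omega$ with more than $H$ elements, for example a group of roots of unity. Put
$$W^*=\{w\in W\mid\text{for every }i,\ w_i\in\Xi\text{ or }\#W_i(w)\leq H\}.$$
Choosing the coordinates one at a time, we see that $1\leq\#W^*\leq(\#\Xi)^m$. As $c$ runs through $F_s^+$, the sets $W^*(e,c)$ define a nonempty set $\mathcal B(e)$ of large balls, of bounded cardinality. A second application of Lemma \ref{balls} completes the proof.
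\end{proof}

\begin{prop}\label{model}
Every family of quotients has a model.
\end{prop}

\begin{proof}
Let $\pr_j:\bR^N\to\bR^j$ be the projection onto the first $j$ coordinates. We show by induction on $j$ that, after refinement, there is a finite family $F_s$ with $F_s\subset\pr_j(e)$ for all $e\in Q_s$. For $j=0$ there is nothing to prove.

Suppose that $F_s\subset\bR^j$ has been constructed, with $j<N$. Put $\lambda(y)=\sum_ig^iy_i$, where $g$ is the least positive integer for which $\lambda$ is injective on $F_s$. As $\bK$ has characteristic $0$, this integer exists and is bounded independently of $s$. Put
$$\kappa=\varpi\prod_{y,y'\in F_s,\ y\neq y'}(\lambda(y)-\lambda(y')).$$
Then $\phi_s(y,x)=\lambda(y)+\kappa x$ defines a definable family of injections $F_s\times\bR\to\bR$. The set
$$U(e)=\phi_s\bigl(\pr_{j+1}(e)\cap(F_s\times\bR)\bigr)$$
contains a ball, because $F_s\subset\pr_j(e)$ and $e$ is a union of cosets of $\varpi^{\nu(s)}\bR^N$. Apply Lemma \ref{open} to $U(e)$, and take the inverse image under $\phi_s$ of the resulting finite family. This completes the induction.

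For $j=N$, every class $e\in Q_s$ contains the same nonempty set $F_s$. Hence $Q_s$ has exactly one element. An $\ell$-constructible set with one element is a rational point, since $\ell$ is perfect. So the refined families have a model, consisting of one point with $w=0$, and therefore $Q$ has a model.
\end{proof}

\subsection{The statement of the results}
An equivalence relation on a set $A\subset\Gr(\cX)$ has \emph{finite level} if, for some $\nu$, any two points of $A$ with the same image under $\pi_\nu$ are equivalent.

\begin{thm}\label{main}
Let $R$ be a complete discrete valuation ring of characteristic $0$ with perfect residue field $k$. Let $\cX$ be a formal $R$-scheme and $Y$ a $k$-variety. For $n\in\N^r$, let $A_n\subset\Gr(\cX)$, let $E_n$ be an equivalence relation of finite level on $A_n$, and let $f_n:A_n\to Y(\Omega)$ be constant on its classes. Suppose that these three families are subanalytic.

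Then there are nonempty $Y$-varieties $Z_1,\ldots,Z_J$, vectors $c_j\in\N^r$ and $b_{ji}\in\N^r\setminus\{0\}$, and integers $a_{ji}\geq0$, for $1\leq i\leq q_j$, such that for every $n$ we have, over $Y$,
$$A_n/E_n\ \simeq_k\ \bigsqcup_{j=1}^J\ \ \bigsqcup_{\substack{\gamma\in\N^{q_j}\\ c_j+\sum_i\gamma_ib_{ji}=n}}Z_j\times\bA^{\sum_i\gamma_ia_{ji}}.$$
In particular, the identity \eqref{shape} holds in $K_0^+(Y)[[T_1,\ldots,T_r]]$.
\end{thm}

\begin{proof}
Embed $\Gr(\cX)$ in $\bR^N$ as in \S\ref{formal}, and identify $Y(\Omega)$ with a $k$-constructible subset of an affine space. Let $\nu(n)$ be the least natural number such that congruence modulo $\varpi^{\nu(n)}$ on $A_n$ implies equivalence. The function $\nu$ is definable. Replacing each class $e$ by $e+\varpi^{\nu(n)}\bR^N$ keeps the classes disjoint and does not change the quotient. We thus obtain a family of quotients $f_n^{-1}(y)/E_n$ over $S=\N^r\times Y(\Omega)$.

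Let $D\subset S\times\Omega^a\times\Z^b\times\N$ be a model of this family, given by Proposition \ref{model}. By Lemmas \ref{auxsets} and \ref{spread}, each $D_n$ is bounded and $A_n/E_n\simeq_k\langle D_n\rangle$ over $Y$. By Lemma \ref{auxsets}, $D$ is a finite disjoint union of nonempty products $Z\times P$, where $Z$ is a $Y$-variety and $P\subset\N^r\times\Z^b\times\N$ is a Presburger set. The fibres of $P\to\N^r$ are finite.

Every Presburger set is a finite disjoint union of sets $v+\N v_1+\cdots+\N v_q$, with $v_1,\ldots,v_q$ linearly independent \cite{GS,ES}. So we may assume that each $P$ has this form. Write $v=(c,\ast,w)$ and $v_i=(b_i,\ast,a_i)$. Since $P\subset\N^r\times\Z^b\times\N$, we have $b_i\in\N^r$ and $a_i\geq0$. Since the fibres are finite, $b_i\neq0$. Replacing $Z$ by $Z\times\bA^w$ gives the statement.
\end{proof}

\begin{rem}
The form \eqref{shape} cannot be restricted further. Consider a single term, with $Z\subset\bA^h$ affine. Let $A_n$ be the set of $(z,y,x)\in\bR^h\times(\bR\setminus\{0\})^q\times\bR$ such that $z$ reduces to a point of $Z$ and $c+\sum_i(\ord y_i)b_i=n$. Declare two points equivalent if they give the same reduction of $z$, the same integers $\ord y_i$, and the same class of $x$ modulo $\varpi^{\sum_ia_i\ord y_i}$. The resulting series is the given term. Disjoint unions give all finite sums of such terms.
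\end{rem}

\begin{cor}\label{poincare}
Let $\cX$ be a formal $R$-scheme whose generic fibre has dimension at most $d$. Let $A\subset\Gr(\cX)$ be subanalytic, for example $\Gr(\cX)$ itself or the image of $\Gr(\mathcal Y)$ under a morphism $\mathcal Y\to\cX$. Then
$$P_A(T)=\sum_{n\geq0}[\pi_n(A)]T^n\in K_0^+(k)[[T]]$$
has the form \eqref{shape}, with $0\leq a_{ji}\leq d\,b_{ji}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the relations $\pi_n(x)=\pi_n(x')$. It is known that $\dim\pi_n(\Gr(\cX))\leq(n+1)d$ \cite[\S3.3]{LS}. For every $g\in\N$, the set $\pi_{c_j+gb_{ji}}(A)$ has a piece $Z_j\times\bA^{ga_{ji}}$. Letting $g$ tend to infinity gives $a_{ji}\leq d\,b_{ji}$.
\end{proof}

\begin{cor}
Let $\mathcal G$ be an affine formal group scheme over $R$, acting on an affine formal $R$-scheme $\cX$. Then the series of the spaces of orbits
$$\sum_{n\geq0}[\Gr_n(\cX)/\Gr_n(\mathcal G)]\,T^n\in K_0^+(k)[[T]]$$
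has the form \eqref{shape}. This applies in particular to the spaces of conjugacy classes of the groups $\Gr_n(\mathcal G)$.
\end{cor}

\begin{proof}
Embed $\cX$ and $\mathcal G$ in formal balls, and lift the action to restricted power series. Let $A_n$ be the set of points of the first ball which satisfy the equations of $\cX$ modulo $\varpi^{n+1}$. Declare $x$ and $x'$ equivalent if $gx\equiv x'$ modulo $\varpi^{n+1}$ for some $g$ which satisfies the equations of $\mathcal G$ modulo $\varpi^{n+1}$. These relations have finite level and form a subanalytic family, so Theorem \ref{main} applies.
\end{proof}

\section{The rationality of the motivic Zeta functions}

\subsection{The integrals over stable families}
Let $\cX$ be a flat formal $R$-scheme of pure relative dimension $d$, and put
$$\Gr^{(e)}(\cX)=\Gr(\cX)\setminus\pi_e^{-1}(\Gr_e(\cX_{\mathrm{sing}})).$$
An \emph{$e$-cylinder} is the inverse image under $\pi_e$ of a $k$-constructible set. We recall two facts from \cite{Se1,LS}; see \cite{CNS} for their formulation modulo universal homeomorphisms.
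\begin{enumerate}
\item[(i)] Every cover of a cylinder by cylinders has a finite subcover.
\item[(ii)] There is an integer $c\geq1$ such that every $e$-cylinder $A\subset\Gr^{(e)}(\cX)$ is stable of rank $ce$. Its measure is therefore $\mu(A)=[\pi_{ce}(A)]\bL^{-(ce+1)d}\in\mathcal M$.
\end{enumerate}

\begin{thm}\label{stable}
Let $A_n\subset\Gr(\cX)$ and $\alpha_n:A_n\to\N$, for $n\in\N^r$, be subanalytic families. Suppose that each $A_n$ is a cylinder disjoint from $\Gr(\cX_{\mathrm{sing}})$, and that the fibres of $\alpha_n$ are cylinders. Then
$$\sum_{n\in\N^r}\Bigl(\int_{A_n}\bL^{-\alpha_n}d\mu\Bigr)T^n\in\mathcal M[[T]]$$
belongs to the subring generated by $\mathcal M[T]$ and the series $(1-\bL^{-a}T^b)^{-1}$, with $a\in\N$ and $b\in\N^r\setminus\{0\}$.
\end{thm}

\begin{proof}
By (i), the function $\alpha_n$ takes finitely many values, and $A_n$ lies in some $\Gr^{(e)}(\cX)$. Let $e(n)$ be the least $e$ such that $A_n\subset\Gr^{(e)}(\cX)$ and all the fibres of $\alpha_n$ are unions of fibres of $\pi_e$. This is a definable function of $n$. Apply Theorem \ref{main} to the family indexed by $(n,i,\nu)\in\N^{r+2}$ whose quotient is $\pi_\nu(\alpha_n^{-1}(i))$ if $\nu=ce(n)$, and is empty otherwise. We find that
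$$F(T,U,V)=\sum_{n,i}[\pi_{ce(n)}(\alpha_n^{-1}(i))]\,T^nU^iV^{ce(n)}$$
has the form \eqref{shape}, with factors $1-\bL^aT^bU^{b'}V^{b''}$ in the denominators.

For each $n$ only finitely many of these quotients are nonempty, so $b\neq0$. The dimension argument of Corollary \ref{poincare} gives $a\leq db''$. By (ii), the series in the statement is $\bL^{-d}F(T,\bL^{-1},\bL^{-d})$. Under this substitution each factor becomes $1-\bL^{a-b'-db''}T^b$, and the exponent of $\bL$ is at most $0$.
\end{proof}

\subsection{The Zeta function of a family of functions}
Let $\cX$ be any formal $R$-scheme, and let $f_1,\ldots,f_r\in\mathcal O(\cX)$. For $n\in\N^r$, put $|n|=\sum_in_i$ and
$$\cX_n(f)=\pi_{|n|}\bigl(\{x\in\Gr(\cX)\mid\ord f_i(x)=n_i\text{ for all }i\}\bigr).$$
The map $x\mapsto(\pi_0(x),\ac_1f_1(x),\ldots,\ac_1f_r(x))$ makes $\cX_n(f)$ a constructible set over $Y=\mathsf X_{\mathrm{red}}\times\mathbf G_m^r$.

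\begin{cor}
The series $\sum_{n\in\N^r}[\cX_n(f)]T^n\in K_0^+(Y)[[T]]$ has the form \eqref{shape}.
\end{cor}

\begin{proof}
This is Theorem \ref{main} for the relations $\pi_{|n|}(x)=\pi_{|n|}(x')$.
\end{proof}

When $\cX$ is smooth of pure relative dimension $d$, forgetting the map to $Y$ and replacing each $T_i$ by $\bL^{-d}T_i$ gives the Zeta function $Z_f(T)$ of \cite[\S5]{Se2}.

\end{document}
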